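\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\o{\omega}
\def\O{\Omega}
\def\Ge{{\bf e}}
\def\GI{{\bf I}}
\def\GS{{\bf S}}
\def\GV{{\bf V}}
\def\UU{\mathbb{U}}
\def\CC{\mathbb{C}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Hc{\mathcal{H}}
\def\Jc{\mathcal{J}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Uc{\mathcal{U}}
\def\Yc{\mathcal{Y}}
\def\Zc{\mathcal{Z}}
\def\TT{\mathfrak{T}_\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
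\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Textiles in the von K\'arm\'an Regime: the Exact Range of Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the homogenization and dimension reduction of a woven textile in non-linear elasticity, for loads of any size and yarns which need not be glued. The rescaled infimum of the energy converges to the infimum of a von K\'arm\'an functional for all loads off an explicit critical hypersurface. The limit is finite inside this hypersurface and $-\infty$ outside. For glued orthotropic textiles the critical loads are settled too: the convergence holds for every load if and only if the homogenized plate has a non-zero Poisson coupling in bending. Homogeneous isotropic yarns satisfy this condition for all but finitely many Poisson ratios, while some anisotropic yarns do not.
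\end{abstract}

\section{Introduction}

In \cite{GOW2}, Griso, Orlik and Wackerle consider a woven textile of period and thickness of order $\e$, clamped along one side and loaded by $(\e^2f_1,\e^2f_2,\e^3f_3)$. They prove that the infimum $m_\e$ of the total energy satisfies
\begin{equation}\label{main}
\lim_{\e\to0}\frac{m_\e}{\e^5}=\inf\Jc,
\end{equation}
where $\Jc$ is a homogenized von K\'arm\'an functional. They assume that $\|f\|_{L^2}$ is below a constant coming from the a priori estimates, and that the yarns are glued. Here we ask whether \eqref{main} is true for every $f\in L^2$, and we allow a gap $g_\e=O(\e^3)$ at the contacts.

The answer depends on a convex, positively homogeneous function $\mu(f')$ of the in-plane load $f'=(f_1,f_2)$, defined in \eqref{mu}. For every material, \eqref{main} holds when $\mu(f')\neq1$. Its two sides are finite if $\mu(f')<1$ and equal $-\infty$ if $\mu(f')>1$ (Theorem \ref{ThA}). The threshold depends neither on $f_3$ nor on the gap, and the order $\e^3$ of the gap is optimal.

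At a critical load, $\mu(f')=1$, the answer for an orthotropic textile depends on the bending coefficient $c_{1122}$. If $c_{1122}\ne0$, both sides of \eqref{main} are $-\infty$ (Theorem \ref{ThB}). Thus \eqref{main} holds for all loads, and the limit is finite exactly when $\mu(f')<1$. If $c_{1122}=0$ and the yarns are glued, \eqref{main} is false for some loads (Theorem \ref{ThC}). Both cases occur, and homogeneous isotropic yarns belong to the first one for all but finitely many Poisson ratios (Proposition \ref{PropMat}).

The von K\'arm\'an plate was derived in \cite{FJM06} and homogenized in \cite{NV}; see \cite{CGO} for composite plates. Textiles with contact were treated in linear elasticity in \cite{GOW1,OFGW}. For large loads the closest work is that of Lecumberry and M\"uller \cite{LM} on homogeneous plates, extended to Neumann conditions by Tolotti \cite{To}. We owe to \cite{LM} the strategy of excluding the higher energy regimes by a stability condition on developable displacements, and the idea that the linearized and non-linear critical loads coincide. Theorem \ref{ThA} carries this to a perforated structure with contact and with coupling between stretching and bending. In \cite{LM,To} the von K\'arm\'an energy is shown to be unbounded strictly beyond the critical load. As far as we know, the result at the critical load itself is new even for a homogeneous plate. Behind it lies the incompatibility of developable bending with a free edge, known in mechanics since Lamb \cite{La}.

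We begin with a conservation law for developable displacements. We then approximate a deformation by one rigid motion per cell. This replaces the extension used in \cite{GOW2} and, with the unfolding operator \cite{CDG}, treats all energies between $\e^5$ and $\e^3$ at once. The last section deals with the critical loads.

\section{Preliminary results for developable displacements}

Greek indices run over $\{1,2\}$, a prime denotes in-plane components, $\GS_n$ is the space of symmetric $n\times n$ matrices and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Plane vectors and matrices are completed by zeros when necessary. Set
$$\o=(0,L)^2,\qquad\gamma=(0,L)\times\{0\},\qquad\wt\o=(0,L)\times(-L,L),$$
$$\UU=\big\{\Uc=(\Uc',\Uc_3)\in H^1(\o)^2\times H^2(\o)\;|\;\Uc=0,\ \nabla\Uc_3=0\hbox{ on }\gamma\big\},$$
$$\Zc(\Uc)=e(\Uc')+\tfrac12\nabla\Uc_3\otimes\nabla\Uc_3,\qquad\Dc=\{\Uc\in\UU\;|\;\Zc(\Uc)=0\}.$$
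Elements of $\UU$ are extended by zero to $\wt\o$. The three open sides of $\o$ other than $\gamma$ are called free. We recall four facts.
\begin{itemize}
\item[(i)] If $w\in H^2(\mathcal O)$ and $\det\nabla^2w=0$ in a bounded plane domain $\mathcal O$ of class $C^{1,\alpha}$, then $w\in C^1(\ov{\mathcal O})$ \cite{MP}.
\item[(ii)] If moreover $\mathcal O$ is a disc and $\|\nabla w\|_{L^\infty}\le1/2$, then $w$ is the third component of an isometric immersion in $H^2(\mathcal O)^3$ \cite[Theorem 7]{FJM06}.
\item[(iii)] On a disc, smooth isometric immersions are $H^2$-dense among the $H^2$ isometric immersions \cite{Pa,Ho}.
\item[(iv)] A field $S\in L^2(\wt\o;\GS_2)$ equals $e(u)$ for some $u\in H^1(\wt\o)^2$ if and only if $\partial_{22}S_{11}+\partial_{11}S_{22}-2\partial_{12}S_{12}=0$ (Saint-Venant). For $S=\nabla w\otimes\nabla w$ with $w\in H^2$, this expression is $-2\det\nabla^2w$.
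\end{itemize}
By (iv), $\det\nabla^2w=0$ in $\wt\o$ for every $(u,w)\in\Dc$.

Let $h:\GS_2\to[0,\infty)$ be a seminorm and define
$$P_h(H)=h(H)\,|H|^{-2}(\cof H)^2,\qquad P_h(0)=0.$$
This map is Lipschitz. If $H=\lambda\,\nu\otimes\nu$, where $(\nu,\tau)$ is an orthonormal basis, then $\cof H=\lambda\,\tau\otimes\tau$ and $P_h(H)=h(H)\,\tau\otimes\tau$.

\begin{lemma}\label{Ltransport}
For every $(u,w)\in\Dc$ one has
\begin{equation}\label{transport}
\int_\o P_h(\nabla^2w):\nabla\xi\,dx'=0\qquad\hbox{for all }\xi\in H^1(\o)^2\hbox{ vanishing on the free sides.}
\end{equation}
\end{lemma}
\begin{proof}
First let $w$ be smooth in a disc, with $\det\nabla^2w=0$. Where $\nabla^2w=\lambda\,\nu\otimes\nu\neq0$, the fields $\lambda,\nu,\tau$ are locally smooth and
$$0=\dv\cof\nabla^2w=\dv(\lambda\tau)\,\tau+\lambda\,(\tau\cdot\nabla)\tau .$$
The two terms are orthogonal, so both vanish. Hence $h(\nu\otimes\nu)$ is constant in the direction $\tau$, and $P_h(\nabla^2w)=\pm h(\nu\otimes\nu)\cof\nabla^2w$ is divergence free there. Being locally Lipschitz, $P_h(\nabla^2w)$ has zero gradient a.e.\ on $\{\nabla^2w=0\}$. So it is divergence free in the disc.

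Now let $(u,w)\in\Dc$ and take a disc in $\wt\o$. By (i)--(iii), a small multiple of $w$ is an $H^2$-limit of third components of smooth isometric immersions, and these have singular Hessians. Therefore $\dv P_h(\nabla^2w)=0$ in $\wt\o$. Finally, $\xi$ extends by reflection to an element of $H^1_0(\wt\o)^2$, and $P_h(\nabla^2w)=0$ for $x_2<0$.
\end{proof}

The next lemma says which membrane strains a bent plate can produce. For related statements without boundary conditions see \cite{Sch,BS}. We shall use the identity
\begin{equation}\label{product}
\sigma:e(z\nabla w)=\sigma\nabla w\cdot\nabla z+z\,\sigma:\nabla^2w\qquad(\sigma\hbox{ symmetric}).
\end{equation}

\begin{lemma}\label{Lclosure}
Let $(u,w)\in\Dc$. The $L^2$-closure of $\{e(u^1)+\nabla w\odot\nabla z\;|\;(u^1,z)\in\UU\}$ contains every field of $L^2(\o;\GS_2)$ which vanishes a.e.\ on $\{\nabla^2w=0\}$.
\end{lemma}
\begin{proof}
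Let $\sigma\in L^2(\o;\GS_2)$ be orthogonal to this space. We must show that $\sigma=0$ a.e.\ on $\{\nabla^2w\ne0\}$. Extended by zero, $\sigma$ is divergence free in the half-plane $\{x_2>0\}$. Thus $\sigma=\cof\nabla^2\varphi$ with an Airy function $\varphi$, which we may take equal to zero in the connected set $\{x_2>0\}\setminus\ov\o$. So $\varphi\in H^2(\o)$ vanishes on the free sides. Identity \eqref{product} with $z\in C_c^\infty(\o)$ gives $\sigma:\nabla^2w=0$. In other words $P:\nabla^2\varphi=0$, where $P=P_h(\nabla^2w)$ and $h=|\cdot|$.

Take $\xi=\varphi\nabla\varphi$ in \eqref{transport}. We get $\int_\o P\nabla\varphi\cdot\nabla\varphi=0$, hence $P\nabla\varphi=0$ since $P\geq0$. Then $\xi=\varphi^2x'$ gives $\int_\o\varphi^2\,|\nabla^2w|=0$. So $\varphi$, and therefore $\nabla^2\varphi$, vanishes a.e.\ on $\{\nabla^2w\ne0\}$.
\end{proof}

\section{The structure}
\subsection{The yarns}
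We use the weave of \cite{GOW1,GOW2}. Let $\Phi$ be even and $2$-periodic, equal to $-\kappa$ on $[0,\kappa]$, to $\kappa$ on $[1-\kappa,1]$, and to $\kappa(6t^2-4t^3-1)$ at $\kappa+(1-2\kappa)t$ for $t\in[0,1]$. For $p,q\in\mathbb Z$ the middle lines are
$$z\mapsto\big(z,\,q,\,(-1)^{q+1}\Phi(z)\big),\qquad z\mapsto\big(p,\,z,\,(-1)^p\Phi(z)\big).$$
The open yarns $\Pc^{(1,q)}$ and $\Pc^{(2,p)}$ are swept out by squares of side $2\kappa$, normal to these lines and with two horizontal sides. The number $\kappa<1/2$ is fixed, and so small that the yarns are disjoint and are bi-Lipschitz images of straight beams. Two crossing yarns touch along the square $\{|y_1-p|<\kappa,\ |y_2-q|<\kappa,\ y_3=0\}$.

Let $\Pc$ be the union of the open yarns and $\Sigma$ the union of the contact squares. The set $\Pc$ is invariant under the translations by $2\Ge_\alpha$, the reflections $y_\alpha\mapsto-y_\alpha$, and the map
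\begin{equation}\label{glide}
y\longmapsto(y_1+1,\,y_2,\,-y_3).
\end{equation}
Set
$$\Yc^*=\Pc\cap\big((0,2)^2\times\R\big),\qquad\rho=\tfrac14|\Yc^*|,\qquad F_\alpha=\Pc\cap\{y_\alpha=0,\ 0<y_{3-\alpha}<2\}.$$
By \eqref{glide}, $\int_{\Yc^*}y_3\,dy=0$. The cell $\Yc^*$ consists of six Lipschitz domains, three in each direction. Any two of them with different directions touch along a rectangle.

\subsection{The whole structure and the contact}
For $\e=L/(2N)$, $N\in\mathbb N^*$, let $\O^*_\e=\e\Pc\cap(\o\times\R)$. Since the yarns are open and disjoint, a field $v\in H^1(\O_\e^*)^3$ may jump across $\e\Sigma$. We write $[v]$ for the upper trace minus the lower one. Fix a compact convex set $K\subset\R^3$ containing $0$, and gaps $g_\e\ge0$. The admissible deformations are
$$\GV_\e=\big\{v\in H^1(\O^*_\e)^3\;|\;v=I_d\hbox{ on }\partial\O_\e^*\cap\{x_2=0\},\quad[v]\in g_\e K\hbox{ a.e. on the contacts}\big\}.$$
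The case $g_\e=0$ is that of \cite{GOW2}. A ball $K$ gives a frame-indifferent condition, and $K=[-1,1]^2\times[0,1]$ gives bounded sliding with one-sided normal contact, in the spirit of \cite{GOW1}. For $g\in[0,\infty)$ set
$$\Hc_g=\big\{\wh u\in H^1_{loc}(\Pc)^3\;|\;\wh u\hbox{ is $2$-periodic in }y_1,y_2,\quad[\wh u]\in gK\hbox{ a.e. on }\Sigma\big\},$$
with the norm of $H^1(\Yc^*)^3$.

\begin{lemma}\label{Ldense}
The elements of $\Hc_g$ which are Lipschitz on each yarn are dense in $\Hc_g$.
\end{lemma}
\begin{proof}
There is a bounded linear map $\Lambda$ from periodic $H^{1/2}(\Sigma)^3$ fields to periodic $H^1$ fields, with $[\Lambda j]=j$, which preserves Lipschitz continuity. Indeed, straighten the upper yarn at a contact square and extend $j$ by reflections to the plane of the square. At distance $t$ from this plane, take the mean of $j$ over discs of radius $t$. Then cut off before the next contact.

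Let $\wh u\in\Hc_g$, and let $\wh u_n\to\wh u$ be periodic and Lipschitz on each yarn. Let $\Pi$ be the projection onto $gK$. The fields $j_n=\Pi[\wh u_n]-[\wh u_n]$ are Lipschitz, bounded in $H^{1/2}$, and tend to $0$ in $L^2$. So $\wh u_n+\Lambda j_n\in\Hc_g$ converges weakly to $\wh u$. Since $\Hc_g$ is convex, Mazur's lemma concludes the proof.
\end{proof}

\section{The non-linear elasticity problem}
Let $Q(y,S)=a_{ijkl}(y)S_{ij}S_{kl}$ be a quadratic form on $\GS_3$ with bounded measurable coefficients, $2$-periodic in $y_1,y_2$, and such that $Q(y,S)\ge c_0|S|^2$ with $c_0>0$. With $E(v)=\frac12\big((\nabla v)^T\nabla v-\GI_3\big)$, the elastic energy is
$$\Ec_\e(v)=\int_{\O^*_\e}Q\Big(\frac x\e,E(v)\Big)dx\quad\hbox{if }\det\nabla v>0\hbox{ a.e.},\qquad\Ec_\e(v)=+\infty\quad\hbox{otherwise}.$$
It satisfies $\Ec_\e(v)\ge\frac{c_0}4\|\dist(\nabla v,SO(3))\|^2_{L^2(\O^*_\e)}$. For an arbitrary $f\in L^2(\o)^3$ set
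$$\Lc_\e(v)=\int_{\O^*_\e}(\e^2f',\e^3f_3)\cdot(v-I_d)\,dx,\qquad J_\e=\Ec_\e-\Lc_\e,\qquad m_\e=\inf_{\GV_\e}J_\e .$$
Testing with $I_d$ gives $m_\e\le0$.

\section{Preliminary estimates}
For $k\in\mathbb Z^2$ let $\o_k=2\e k+(0,2\e)^2$. The unfolding and rescaling operator is
$$\TT(\psi)(x',y)=\psi(2\e k+\e y),\qquad x'\in\o_k\subset\o,\quad y\in\Yc^*.$$
One has $\int_{\O^*_\e}\psi\,dx=\frac\e4\int_{\o\times\Yc^*}\TT(\psi)\,dx'dy$, and $\TT(f)\to f$ in $L^2(\o\times\Yc^*)$ \cite{CDG}. For a field $\psi$ equal to a constant $\psi_k$ on each $\o_k\subset\wt\o$, set $D_\alpha\psi=(\psi_{k+\Ge_\alpha}-\psi_k)/(2\e)$ on $\o_k$. Quantities involving $D_\alpha$ are set to zero where $\o_{k+\Ge_\alpha}\not\subset\wt\o$.

\begin{lemma}\label{Lest}
Assume $g_\e\le C_0\e^3$. Let $v\in\GV_\e$ and $s\ge\e$ satisfy $\Ec_\e(v)\le C_0\e^3s^2$. There are fields $d$, $R$, $\phi$ on $\wt\o$, constant on each $\o_k$, with values in $\R^3$, $SO(3)$, $H^1(\Yc^*)^3$ and equal to $0$, $\GI_3$, $0$ for $x_2<0$, such that
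\begin{equation}\label{decomp}
\TT(v-I_d)=d+\e sG\,y+\e^2s\,R\phi,\qquad G=\frac{R-\GI_3}s .
\end{equation}
With $t_\alpha=(D_\alpha d-sG\Ge_\alpha)/(\e s)$ one has
\begin{gather}
(R\phi)_k(y+2\Ge_\alpha)-(R\phi)_{k+\Ge_\alpha}(y)=2t_\alpha+2(D_\alpha G)\,y\qquad\hbox{for }y\in F_\alpha,\label{face}\\
\|\phi\|_{L^2(\wt\o;H^1(\Yc^*))}+\|t_\alpha\|_{L^2}+\|D_\alpha G\|_{L^2}\le C.\label{est1}
\end{gather}
Moreover, there are $H^1(\wt\o)$ fields $\ov G$ and $\ov d$, vanishing for $x_2<-\e$, with
\begin{equation}\label{est2}
\begin{aligned}
&\|\ov G\|_{H^1}\le C,&&\|\ov G-G\|_{L^4}\le C\e^{1/2},&&\|G_{\alpha\beta}\|_{L^2}\le Cs,\\
&\|\ov d\|_{H^1}\le Cs,&&\|\ov d-d\|_{L^2}\le C\e s,\\
&\|\ov d'\|_{H^1}\le Cs^2,&&\|\ov d'-d'\|_{L^2}\le C\e s^2.
\end{aligned}
\end{equation}
In particular $|\Lc_\e(v)|\le C\e^3s$. The constants do not depend on $\e$, $s$, $v$.
\end{lemma}
\begin{proof}
{\it Step 1.} Let $V\in H^1(\Yc^*)^3$. On each of the six pieces of $\Yc^*$, the rigidity theorem \cite{FJM02} gives a rigid motion whose $H^1$-distance to $V$ is at most $C\|\dist(\nabla V,SO(3))\|_{L^2}$. The difference of two rigid motions is controlled by its $L^2$-norm on a plane rectangle. Comparing traces on the contacts, we find a single rigid motion $r$ with
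$$\|V-r\|_{H^1(\Yc^*)}\le C\big(\|\dist(\nabla V,SO(3))\|_{L^2(\Yc^*)}+\|[V]\|_{L^2}\big).$$
Applied to $V(y)=\e^{-1}v(2\e k+\e y)$, this defines $d_k,R_k,\phi_k$ satisfying \eqref{decomp}. Summing over $k$,
$$\e^2s^2\|\phi\|^2_{L^2(\o;H^1(\Yc^*))}\le C\big(\e^{-1}\Ec_\e(v)+\e^{-2}g_\e^2\big)\le C\e^2s^2 .$$

{\it Step 2.} Extend $v$ by the identity for $x_2<0$. Equality \eqref{face} states that the traces of $v$ from two adjacent cells agree. The $L^2(F_\alpha)$-norm of its right-hand side controls $t_\alpha$ and the two columns $(D_\alpha G)\Ge_j$, $j\ne\alpha$. The last column of a rotation is, up to sign, the vector product of the other two. This gives \eqref{est1}.

{\it Step 3.} Let $\{\eta_k\}$ be a partition of unity on $\wt\o$, with $\eta_k$ supported within distance $\e$ of $\o_k$ and $|\nabla\eta_k|\le C/\e$. Set $\ell_k(x')=d_k+sG_k(x'-2\e k)$, $\ell=\ell_k$ on $\o_k$, and
$$\ov G=\sum_k\eta_kG_k,\qquad\ov d=\sum_k\eta_k\ell_k .$$
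Within distance $C\e$ of $\o_k$ one has $|\ell_{k+\Ge_\alpha}-\ell_k|\le C\e^2s\,(|t_\alpha|+|D_\alpha G|)_k$. Also $\|D_\alpha G\|_{L^\infty}\le C/\e$ by \eqref{est1}. Since $\sum\nabla\eta_k=0$, we obtain
$$\|\nabla\ov G\|_{L^2}+\e^{-1}\|\ov G-G\|_{L^2}+\|\ov G-G\|_{L^\infty}\le C,\qquad\|\partial_\alpha\ov d-sG\Ge_\alpha\|_{L^2}+\e^{-1}\|\ov d-\ell\|_{L^2}\le C\e s .$$
Poincar\'e's inequality gives the estimates of $\ov G$, $\ov G-G$, $\ov d$ and $\ov d-d$, and shows that $\|G\|_{L^4}\le C$. Because $R$ is a rotation,
\begin{equation}\label{rot}
G+G^T=-s\,G^TG .
\end{equation}
Hence $\|e(\ov d')\|_{L^2}\le C(s^2+\e s)\le Cs^2$, and Korn's inequality gives the estimate of $\ov d'$. That of $G_{\alpha\beta}$ follows, and then that of $\ov d'-d'=(\ov d-\ell)'+(\ell-d)'$. Finally, $\|\TT(v-I_d)\|_{L^2}\le Cs$ by \eqref{decomp}, which bounds $\Lc_\e(v)$.
\end{proof}

\section{Asymptotic behavior}
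\subsection{The cell problems}
For $A,B\in\GS_2$ and $g\in[0,\infty)$ define
$$W_g(A,B)=\inf_{\wh u\in\Hc_g}\frac14\int_{\Yc^*}Q\big(y,A-y_3B+e_y(\wh u)\big)dy,\qquad\ov W(B)=\min_{A\in\GS_2}W_0(A,B).$$
The factor $\frac14$ accounts for the area of the period. The function $W_g$ is convex and $0\le W_g\le W_0$, so it is continuous with quadratic growth. The form $W_0$ is the quadratic form given by the linear cell problems of \cite{GOW2}. Introduce
$$p_B(y)=\big(-y_3By',\ \tfrac12By'\cdot y'\big),\qquad e_y(p_B)=-y_3B .$$
By Korn's inequality on the six pieces, the infimum defining $W_0$ is attained. If it is zero, then $Ay'+p_B+\wh u$ is a rigid displacement. Its in-plane increments over the periods are $2(A-y_3B)\Ge_\alpha$, and this forces $A=B=0$. So $W_0$ and $\ov W$ are positive definite.

The limit functional, which is continuous on $\UU$, is
$$\Jc_g(\Uc)=\int_\o W_g\big(\Zc(\Uc),\nabla^2\Uc_3\big)dx'-\rho\int_\o f\cdot\Uc\,dx' .$$
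The size of the in-plane load is measured by
\begin{equation}\label{mu}
\mu(f')=\sup\Big\{\rho\int_\o f'\cdot u\,dx'\;\Big|\;(u,w)\in\Dc,\ \int_\o\ov W(\nabla^2w)\,dx'\le1\Big\}.
\end{equation}
The set of competitors is bounded in $\UU$, by Korn's inequality and the embedding $H^2\subset W^{1,4}$. It is weakly closed since this embedding is compact. So the supremum is attained, and $\mu$ is non-negative, convex, positively homogeneous and Lipschitz on $L^2(\o)^2$. As $\Dc$ is invariant under $(u,w)\mapsto(t^2u,tw)$,
\begin{equation}\label{muineq}
\rho\int_\o f'\cdot u\,dx'\le\mu(f')\int_\o\ov W(\nabla^2w)\,dx'\qquad\hbox{for all }(u,w)\in\Dc .
\end{equation}

\subsection{The limit of the unfolded fields}
\begin{proposition}\label{Plim}
Assume $g_\e/\e^3\to g<\infty$. Let $v_\e\in\GV_\e$ satisfy $\Ec_\e(v_\e)\le C\e^3s_\e^2$ with $\e\le s_\e\le C$. For a subsequence, $\e/s_\e\to\delta\in[0,1]$, and there are $u\in H^1(\wt\o)^2$, $w\in H^2(\wt\o)^3$ and $A,B\in L^2(\wt\o;\GS_2)$, all vanishing for $x_2<0$, a unit vector field $n$, and $\wh u\in L^2(\o;\Hc_{g\delta})$ such that
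\begin{gather}
\nabla^2w_i=n_iB\quad(i=1,2,3),\qquad e(u)+\frac12\sum_{i=1}^3\nabla w_i\otimes\nabla w_i=\delta A\qquad\hbox{in }\wt\o,\label{lim1}\\
\frac1{\e s_\e}\TT\big(E(v_\e)\big)\rightharpoonup A-y_3B+e_y(\wh u)\qquad\hbox{weakly in }L^2(\o\times\Yc^*),\label{lim2}\\
\liminf_{\e\to0}\frac{\Ec_\e(v_\e)}{\e^3s_\e^2}\ge\int_\o W_{g\delta}(A,B)\,dx',\qquad\lim_{\e\to0}\frac{\Lc_\e(v_\e)}{\e^3s_\e^2}=\rho\int_\o(f'\cdot u+\delta f_3w_3)\,dx'.\label{lim3}
\end{gather}
If $s_\e=\e$, then $\Uc=(u,w_3)\in\UU$, $A=\Zc(\Uc)$, $B=\nabla^2\Uc_3$, and, strongly in $L^2(\o\times\Yc^*)$,
\begin{equation}\label{lim4}
\e^{-2}\TT(v_\e-I_d)'\to\Uc'-y_3\nabla\Uc_3,\qquad\e^{-1}\TT(v_\e-I_d)_3\to\Uc_3 .
\end{equation}
\end{proposition}
\begin{proof}
{\it Step 1. Compactness.} By Lemma \ref{Lest}, for a subsequence $s_\e\to s_0$ and
$$G_\e\to G\hbox{ in }L^4,\qquad d_\e/s_\e\to w,\quad d'_\e/s_\e^2\to u\hbox{ in }L^2,\qquad\phi_\e\rightharpoonup\phi,\quad t_{\e,\alpha}\rightharpoonup t_\alpha,\quad D_\alpha G_\e\rightharpoonup\partial_\alpha G,$$
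with $G,w,u$ in $H^1(\wt\o)$. We may assume $R_\e\to R=\GI_3+s_0G$ a.e. The definition of $t_{\e,\alpha}$ gives $\partial_\alpha w=G\Ge_\alpha$.

The matrices $\Xi_\alpha=R^T\partial_\alpha G$ are skew-symmetric. This follows from $R^TR=\GI_3$ if $s_0>0$, and from \eqref{rot} if $s_0=0$. Besides, $\Xi_\alpha\Ge_\beta=R^T\partial_{\alpha\beta}w$ is symmetric in $\alpha,\beta$. The in-plane components of $\Xi_\alpha\Ge_\beta$ thus form a tensor which is symmetric in one pair of indices and skew in another, so they vanish. Hence there is a symmetric $B$ with
$$\Xi_\alpha\Ge_\beta=B_{\alpha\beta}\Ge_3,\qquad\Xi_\alpha\Ge_3=-B\Ge_\alpha,\qquad\nabla^2w_i=n_iB,\qquad n=R\Ge_3 .$$
Set $A_{\alpha\beta}=\frac12(R^Tt_\alpha\cdot\Ge_\beta+R^Tt_\beta\cdot\Ge_\alpha)$. By \eqref{rot},
$$\frac{D_\alpha d_{\e,\beta}+D_\beta d_{\e,\alpha}}{2s_\e^2}+\frac12G_\e\Ge_\alpha\cdot G_\e\Ge_\beta=\frac{\e}{2s_\e}\big(t_{\e,\alpha}\cdot\Ge_\beta+t_{\e,\beta}\cdot\Ge_\alpha\big).$$
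If $\delta>0$, then $s_0=0$ and $R=\GI_3$. So passing to the limit in distributions proves \eqref{lim1}.

{\it Step 2. The strain.} The limit of \eqref{face} is
$$\phi(x',y+2\Ge_\alpha)-\phi(x',y)=2R^Tt_\alpha+2\Xi_\alpha y\qquad\hbox{on }F_\alpha .$$
On the other hand, $p_B(y+2\Ge_\alpha)-p_B(y)=2\Xi_\alpha y+2B_{\alpha\alpha}\Ge_3$ (no summation). With $b_\alpha=R^Tt_\alpha-B_{\alpha\alpha}\Ge_3$, the field
$$\wh u=\phi-p_B-\sum_\alpha y_\alpha b_\alpha+y_3\sum_\alpha(b_\alpha\cdot\Ge_3)\Ge_\alpha$$
is therefore periodic, and $e_y(\phi)=A-y_3B+e_y(\wh u)$. The contact condition reads $R_\e[\phi_\e]\in\frac{g_\e}{\e^2s_\e}K$. By convexity, $R[\phi]\in g\delta K$. Since $R=\GI_3$ when $\delta>0$, we get $[\wh u]=[\phi]\in g\delta K$. Next,
$$\frac1{\e s_\e}\TT\big(E(v_\e)\big)=e_y(\phi_\e)+\frac{\e s_\e}2(\nabla_y\phi_\e)^T\nabla_y\phi_\e .$$
The left-hand side is bounded in $L^2$ and the last term tends to $0$ in $L^1$. This gives \eqref{lim2}, and the first part of \eqref{lim3} by lower semicontinuity.

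{\it Step 3. The forces.} From \eqref{decomp} and \eqref{est2}, strongly in $L^2$,
$$s_\e^{-2}\,\TT(v_\e-I_d)'\to u+\delta y_3(G\Ge_3)',\qquad s_\e^{-1}\TT(v_\e-I_d)_3\to w_3 .$$
As $\int_{\Yc^*}y_3\,dy=0$, the second part of \eqref{lim3} follows. If $s_\e=\e$, then $w'=0$, $n=\Ge_3$ and $G$ is skew, which gives the last assertions.
\end{proof}

\subsection{The limit problem}
\begin{lemma}\label{Lup}
Let $0\le g\le\liminf g_\e/\e^3$ be finite, $\Uc\in\UU$ and $\eta>0$. There are a smooth $\wt\Uc\in\UU$ with $\|\wt\Uc-\Uc\|_\UU\le\eta$ and, for small $\e$, deformations $v_\e\in\GV_\e$ such that
$$\limsup_{\e\to0}\e^{-5}J_\e(v_\e)\le\Jc_g(\Uc)+\eta,\qquad v_{\e,3}=x_3+\e\wt\Uc_3+O(\e^2)\quad\hbox{uniformly}.$$
In particular $\limsup m_\e/\e^5\le\inf\Jc_g\le\inf\Jc_0$.
\end{lemma}
\begin{proof}
By density we may assume that $\Uc=\wt\Uc$ is smooth on $\ov\o$ and vanishes near $\gamma$. Divide $\o$ into small squares. On each of them choose, by Lemma \ref{Ldense}, a Lipschitz $\wh u_j\in\Hc_g$ which is almost optimal for the value of $(\Zc(\Uc),\nabla^2\Uc_3)$ at the center. Take smooth functions $0\le\theta_j\le1$, compactly supported in the squares and close in $L^2$ to their indicator functions. Then $\wh u(x',y)=\sum_j\theta_j(x')\wh u_j(y)$ takes its values in $\Hc_g$, and we can arrange that
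$$\frac14\int_{\o\times\Yc^*}Q\big(y,\Zc(\Uc)-y_3\nabla^2\Uc_3+e_y(\wh u)\big)\le\int_\o W_g\big(\Zc(\Uc),\nabla^2\Uc_3\big)+\eta .$$
Let $\lambda_\e=\min\{1,g_\e/(g\e^3)\}$ if $g>0$ and $\lambda_\e=1$ if $g=0$, so that $\lambda_\e\to1$. Define
$$v_\e=I_d+\Big(\e^2\Uc'-\e x_3\nabla\Uc_3,\ \e\,\Uc_3-\frac{\e^2}2x_3|\nabla\Uc_3|^2\Big)+\lambda_\e\e^3\,\wh u\Big(x',\frac x\e\Big).$$
Then $v_\e\in\GV_\e$ and $\nabla v_\e=\GI_3+O(\e)$, so $\det\nabla v_\e>0$. Uniformly, with $y=x/\e$,
$$\e^{-2}E(v_\e)=\Zc(\Uc)-y_3\nabla^2\Uc_3+e_y(\wh u)+o(1).$$
Unfolding gives the limit of $\e^{-5}\Ec_\e(v_\e)$, and $\e^{-5}\Lc_\e(v_\e)\to\rho\int_\o f\cdot\Uc$.
\end{proof}

\begin{theorem}\label{ThA}
Let $f\in L^2(\o)^3$ and $g_\e/\e^3\to g\in[0,\infty)$.
\begin{itemize}
\item[(a)] If $\mu(f')<1$, then $\Jc_g$ has a minimum on $\UU$ and $\lim m_\e/\e^5=\min\Jc_g$. If $J_\e(v_\e)\le m_\e+o(\e^5)$, a subsequence satisfies \eqref{lim4} with a minimizer $\Uc$, and the convergence \eqref{lim2} of the strains, with $s_\e=\e$, is strong.
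\item[(b)] If $\mu(f')>1$, then $\lim m_\e/\e^5=\inf\Jc_g=-\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
{\it Step 1. We show that if $\mu(f')<1$ and $J_\e(v_\e)\le\e^5$, then $\Ec_\e(v_\e)\le C\e^5$.}

Let $s_\e^2=\max\{\e^2,\e^{-3}\Ec_\e(v_\e)\}$. Lemma \ref{Lest} gives $\Ec_\e(v_\e)\le\e^5+C\e^3s_\e$. So $s_\e$ is bounded and $m_\e$ is finite. Suppose that $s_\e/\e\to\infty$ for a subsequence. Proposition \ref{Plim} applies with $\delta=0$, and \eqref{lim3} gives
\begin{equation}\label{contra}
\int_\o\ov W(B)\,dx'\le1\le\rho\int_\o f'\cdot u\,dx'.
\end{equation}
From \eqref{lim1} and (iv), $0=\sum_i\det\nabla^2w_i=\det B$. Hence each $w_i$ has a singular Hessian. By (iv) again, there are $u^i\in H^1(\wt\o)^2$ with $e(u^i)=-\frac12\nabla w_i\otimes\nabla w_i$. They are rigid for $x_2<0$, so we may take them equal to zero there. Then $(u^i,w_i)\in\Dc$, and $u=u^1+u^2+u^3$ by \eqref{lim1}. Now \eqref{muineq} yields
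$$\rho\int_\o f'\cdot u\le\mu(f')\sum_{i=1}^3\int_\o\ov W(n_iB)=\mu(f')\int_\o\ov W(B)<1,$$
which contradicts \eqref{contra}.

{\it Step 2. Proof of (a).} Let $J_\e(v_\e)\le m_\e+o(\e^5)$. By Step 1, Proposition \ref{Plim} applies with $s_\e=\e$ to any subsequence. With Lemma \ref{Lup}, along a further subsequence,
$$\Jc_g(\Uc)\le\liminf\frac{m_\e}{\e^5}\le\limsup\frac{m_\e}{\e^5}\le\inf\Jc_g .$$
So all these numbers are equal. In particular the $Q$-norms of the unfolded strains converge to the $Q$-norm of their weak limit, and \eqref{lim2} is strong.

{\it Step 3. Proof of (b).} Take $(u,w)\in\Dc$ with $\rho\int_\o f'\cdot u>\int_\o\ov W(\nabla^2w)$. The matrix $A$ which minimizes $W_0(A,B)$ depends linearly on $B$. Hence, by Lemma \ref{Lclosure}, there is $(u^1,z)\in\UU$ such that $S=e(u^1)+\nabla w\odot\nabla z$ satisfies $\int_\o W_0(S,\nabla^2w)<\rho\int_\o f'\cdot u$. For $\Uc^t=(t^2u+tu^1,\,tw+z)$ one has $\Zc(\Uc^t)=tS+\frac12\nabla z\otimes\nabla z$. Therefore
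$$\lim_{t\to\infty}t^{-2}\Jc_0(\Uc^t)=\int_\o W_0(S,\nabla^2w)-\rho\int_\o f'\cdot u<0,$$
and Lemma \ref{Lup} concludes the proof.
\end{proof}

\begin{remark}\rm
The best constant in the smallness condition of \cite{GOW2} is thus $1/\sup\{\mu(f')\;|\;\|f'\|_{L^2}=1\}$, and no condition on $f_3$ is needed. The set $\{\mu<1\}$ is unbounded. For instance, $u_2\le0$ on $\Dc$, so $\mu(f')=0$ for every tension $f'=(0,f_2)$ with $f_2\ge0$. All gaps $g_\e=o(\e^3)$ give the limit of the glued textile.
\end{remark}

\begin{remark}\rm
The condition $g_\e=O(\e^3)$ cannot be weakened. Assume that $g_\e/\e^3\to\infty$, that $K$ contains a horizontal disc of radius $r$ centered at $0$, and that $\int_0^Lf_1(x_1,\cdot)\,dx_1\not\equiv0$. The field equal to $-t(y_2-q)\Ge_1$ on $\Pc^{(1,q)}$ and to $-t(y_1-p)\Ge_2$ on $\Pc^{(2,p)}$ has strain $-t\,\Ge_1\odot\Ge_2$, and belongs to $\Hc_g$ if $|t|\le gr$. So $W_g(t\,\Ge_1\odot\Ge_2,0)=0$ for these $t$. Choose $\psi(x_2)$ with $\psi(0)=0$, $|\psi'|\le r$ and $\int_\o f_1\psi>0$. Then $\Jc_g(g\psi\,\Ge_1)=-g\rho\int_\o f_1\psi$. Lemma \ref{Lup} applies for every $g$, so $m_\e/\e^5\to-\infty$, however small the load is.
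\end{remark}

\section{Stability of an orthotropic textile at the critical load}
We call the textile {\it orthotropic} if $W_0(A,B)=W^m(A)+W^b(B)$ with
$$W^b(B)=\CC B:B=c_{1111}B_{11}^2+2c_{1122}B_{11}B_{22}+c_{2222}B_{22}^2+4c_{1212}B_{12}^2 .$$
In this case $\ov W=W^b$. The textile is orthotropic when $Q$ is independent of $y$ and invariant under the three coordinate reflections, in particular for homogeneous isotropic yarns (compare \cite{GOW2}). Indeed, transforming the correctors by \eqref{glide} gives $W_0(A,B)=W_0(A,-B)$. The reflection $y_1\mapsto-y_1$ shows that $W_0$ is unchanged when $A_{12}$ and $B_{12}$ change sign together.

\subsection{Non-zero Poisson coupling}
\begin{theorem}\label{ThB}
Assume that the textile is orthotropic with $c_{1122}\ne0$, and that $g_\e/\e^3\to g\in[0,\infty)$. If $\mu(f')=1$, then $\lim m_\e/\e^5=\inf\Jc_g=-\infty$. Consequently
$$\lim_{\e\to0}\frac{m_\e}{\e^5}=\inf_\UU\Jc_g\qquad\hbox{for every }f\in L^2(\o)^3,$$
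and this value is finite if and only if $\mu(f')<1$.
\end{theorem}
\begin{proof}
By Theorem \ref{ThA} and Lemma \ref{Lup}, it suffices to prove that $\inf\Jc_0=-\infty$ when $\mu(f')=1$. Suppose that $\Jc_0\ge-C$. A maximizer $(u,w)\in\Dc$ in \eqref{mu} satisfies
$$\rho\int_\o f'\cdot u=\int_\o W^b(\nabla^2w)=1 .$$
Changing the sign of $w$ if necessary, we have $\int_\o f_3w\ge0$. Set $M=\CC\nabla^2w$. We will show that $w=0$, which is absurd.

{\it Step 1. The mode $w$ solves an unconstrained plate equation.}
For $(u^1,z)\in\UU$ set
$$S=e(u^1)+\nabla w\odot\nabla z,\qquad\Lambda(u^1,z)=2\int_\o M:\nabla^2z-\rho\int_\o f'\cdot u^1 .$$
In $\Jc_0(t^2u+u^1,\,tw+z/t)$ the terms of order $t^2$ cancel, and the term of order $t$ is non-positive. Letting $t\to+\infty$ gives $\int_\o W^m(S)+\Lambda(u^1,z)\ge-C$. Applying this to all multiples of $(u^1,z)$, we find $|\Lambda(u^1,z)|\le C'\|S\|_{L^2}$. So there is $\sigma\in L^2(\o;\GS_2)$ with $\Lambda(u^1,z)=-\int_\o\sigma:S$. That is, for all $(u^1,z)\in\UU$,
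\begin{equation}\label{EL}
\int_\o\sigma:e(u^1)=\rho\int_\o f'\cdot u^1,\qquad2\int_\o M:\nabla^2z+\int_\o\sigma\nabla w\cdot\nabla z=0 .
\end{equation}

{\it Step 2. Regularity up to the free sides.}
Apply (i) in smooth subdomains of $\o$ whose boundary contains a segment of a free side. It shows that $\nabla w$ is locally bounded up to the free sides, so $\sigma\nabla w$ is locally in $L^2$ there. Difference quotients in \eqref{EL}$_2$ give $w\in H^3_{loc}(\o)$ and, near a point of the side $\{x_1=0\}$, $\partial_2\nabla^2w\in L^2$. By the equation, both derivatives of $\partial_1M_{11}$ are then in $H^{-1}$ near this point. Lions' lemma gives $\partial_1M_{11}\in L^2$, hence $\partial_{111}w\in L^2$. The other sides are treated alike. So $w$ is locally $H^3$ up to the free sides, and \eqref{EL}$_2$ yields the natural conditions
\begin{equation}\label{natural}
M_{11}=0\quad\hbox{on }\{x_1=0\}\cup\{x_1=L\},\qquad M_{22}=0\quad\hbox{on }\{x_2=L\}.
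\end{equation}

{\it Step 3. We show that $M_{11}=0$ in all of $\o$.}
Let $h(H)=|(\CC H)_{11}|$ and $P=P_h(\nabla^2w)$. Then $P\ge0$ and $|P|=|M_{11}|$. We claim that $\int_\o P:\nabla\xi=0$ for every Lipschitz field $\xi$ vanishing on $\{x_2=L\}$.

Points have zero capacity, so there are Lipschitz functions $0\le\theta_n\le1$ which vanish near the four corners and tend to $1$ in $H^1(\o)$. Let $\zeta_r=\min\{1,x_1/r,(L-x_1)/r\}$ and use $\zeta_r\theta_n\xi$ in \eqref{transport}. By Step 2 and \eqref{natural}, $\int_\o|M_{11}|\,\theta_n|\nabla\zeta_r|\to0$ as $r\to0$. Hence $\int_\o P:\nabla(\theta_n\xi)=0$, and $n\to\infty$ proves the claim.

The choice $\xi=(0,L-x_2)$ gives $P_{22}=0$, and so $P_{12}=0$. Then $\xi=(x_1(L-x_2),0)$ gives $P_{11}=0$. Thus
\begin{equation}\label{M11}
c_{1111}\partial_{11}w+c_{1122}\partial_{22}w=0\qquad\hbox{in }\wt\o .
\end{equation}
If $c_{1122}>0$, this equation and $\partial_{11}w\,\partial_{22}w=(\partial_{12}w)^2$ imply $\nabla^2w=0$, so $w=0$.

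{\it Step 4. The case $c_{1122}<0$.}
Now \eqref{M11} is a wave equation in the convex set $\wt\o$. With $m=(-c_{1122}/c_{1111})^{1/2}$, there are functions $a_\pm$ of the variables $x_2\pm mx_1$ such that
$$\partial_{22}w=a_++a_-,\qquad\partial_{12}w=m(a_+-a_-),\qquad\det\nabla^2w=4m^2a_+a_-=0 .$$
Since $w\in H^3_{loc}(\o)$, the function $a_+$ is continuous on $(0,L+mL)$ and $a_-$ is continuous on $(-mL,L)$. Since $w=0$ for $x_2<0$, we have $a_-=0$ on $(-mL,0)$. On the side $\{x_2=L\}$, \eqref{natural} and \eqref{M11} give $\partial_{11}w=\partial_{22}w=0$, because $\CC$ is positive definite. Then $\partial_{12}w=0$ there as well. Hence
\begin{equation}\label{top}
a_+=0\quad\hbox{on }[L,L+mL),\qquad a_-=0\quad\hbox{on }(L-mL,L).
\end{equation}
It remains to use the shear condition on $\{x_1=0\}$. Take $z=\chi(x_1/r)\psi(x_2)$, where $\psi\in C_c^\infty(0,L)$, $\chi\in C^\infty_c(-1,1)$ and $\chi(0)=1$. By \eqref{product} and \eqref{EL}$_1$ with $u^1=z\nabla w$,
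$$\int_\o\sigma\nabla w\cdot\nabla z=\int_\o z\,\big(\rho f'\cdot\nabla w-\sigma:\nabla^2w\big)\longrightarrow0\qquad\hbox{as }r\to0 .$$
As $M_{11}=0$, the limit of \eqref{EL}$_2$ is $\int_0^LM_{12}(0,x_2)\psi'(x_2)\,dx_2=0$. Since $M_{12}=2c_{1212}\partial_{12}w$, the difference $a_+-a_-$ is constant on $(0,L)$. By \eqref{top} it tends to $0$ at $L$. So $a_+=a_-$ and $a_+a_-=0$ on $(0,L)$, and both functions vanish there. Altogether $a_+=0$ on $(0,L+mL)$ and $a_-=0$ on $(-mL,L)$. Again $w=0$.
\end{proof}

\begin{remark}\rm
The proof that $\inf\Jc_0=-\infty$ is two-dimensional. It applies in particular to the classical von K\'arm\'an functional of a homogeneous isotropic square plate, clamped on one side, with non-zero Poisson ratio.
\end{remark}

\subsection{Uni-axial compression and zero Poisson coupling}
Let $f'=(0,-p)$ with a constant $p>0$. For $\Uc\in\UU$, an integration by parts gives
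\begin{equation}\label{work}
\rho\int_\o f'\cdot\Uc'=\rho p\int_\o(L-x_2)\Big(\frac12(\partial_2\Uc_3)^2-\Zc_{22}(\Uc)\Big).
\end{equation}
Let $\lambda_*\approx7.837$ be Greenhill's constant \cite{Gr}, that is, the minimum of $\int_0^1\theta'^2/\int_0^1(1-t)\theta^2$ under the condition $\theta(0)=0$. Set
$$p_c=\frac{2\lambda_*c_{2222}}{\rho L^3}.$$
If $c_{1122}+2c_{1212}\ge0$, then $W^b(B)\ge c_{2222}B_{22}^2$ whenever $\det B=0$. Using the one-dimensional inequality on each line $x_1=\hbox{const}$, we get $\mu(f')\le p/p_c$. Equality is reached by a deflection depending only on $x_2$. So in this case $\mu(f')=p/p_c$, and the threshold is explicit.

\begin{theorem}\label{ThC}
Assume that the textile is orthotropic with $c_{1122}=0$, and that $g_\e=0$. Let $f'=(0,-p_c)$. There is $f_3\in L^2(\o)$ such that
$$\liminf_{\e\to0}\frac{m_\e}{\e^5}=-\infty<\inf_\UU\Jc_0 .$$
\end{theorem}
\begin{proof}
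{\it Step 1. The limit energy.} The form
$$q(w)=\int_\o\Big(W^b(\nabla^2w)-\frac{\rho p_c}2(L-x_2)(\partial_2w)^2\Big)$$
is non-negative on clamped deflections, since $W^b(B)\ge c_{2222}B_{22}^2$ for all $B$. It is a compact perturbation of a coercive form. So its null space $N$ has finite dimension, and $q$ is coercive on the clamped deflections which lie in $X$, the orthogonal complement of $N$ in $L^2(\o)$. The space $N$ contains Greenhill's mode $V(x_2)\neq0$. By \eqref{work},
$$\Jc_0(\Uc)\ge-C+q(\Uc_3)-\rho\int_\o f_3\,\Uc_3 .$$
Hence $\inf\Jc_0>-\infty$ for every $f_3\in X$.

{\it Step 2. The textile.} Write $J^0_\e$ and $\Jc^0_0$ for the energies with $f_3=0$. The displacements
$$\Uc^n=\Big(0,\ -\frac{n^2}2\int_0^{x_2}V'^2,\ nV\Big)\in\Dc$$
satisfy $\Jc_0^0(\Uc^n)=0$. Let $\wt\Uc^n$ and $v^n_\e$ be given by Lemma \ref{Lup} with $\eta=1$. Let $\vartheta(y')$ be the length of the vertical section of $\Pc$ over $y'$. It is periodic with mean $\rho$, and it is not constant, so its variance $\vartheta_*^2$ is positive. For every $f_3$,
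$$\e^{-5}J_\e(v^n_\e)=\e^{-5}J^0_\e(v^n_\e)-\int_\o f_3\,\Theta^n_\e,\qquad\Theta^n_\e=\vartheta(x'/\e)\,\wt\Uc^n_3+O_n(\e),$$
where $\Theta^n_\e$ does not depend on $f_3$. As $\e\to0$ we have $\Theta^n_\e\rightharpoonup\rho\,\wt\Uc^n_3$ and $\|\Theta^n_\e\|_{L^2}^2\to(\rho^2+\vartheta_*^2)\|\wt\Uc^n_3\|_{L^2}^2$. Since $N$ has finite dimension, the projection $\Pi_X$ onto $X$ satisfies
$$\liminf_{\e\to0}\|\Pi_X\Theta^n_\e\|_{L^2}\ge\vartheta_*\|\wt\Uc_3^n\|_{L^2}\ge\vartheta_*\big(n\|V\|_{L^2(\o)}-1\big).$$
Choose $\e_n\to0$ such that $\e_n^{-5}J^0_{\e_n}(v^n_{\e_n})\le2$ and $\|\Pi_X\Theta^n_{\e_n}\|_{L^2}\to\infty$. By the Banach--Steinhaus theorem, and a change of sign if necessary, there is $f_3\in X$ with $\sup_n\int_\o f_3\Theta^n_{\e_n}=+\infty$. For this load, $\liminf m_\e/\e^5=-\infty$.
\end{proof}

\subsection{Yarns made of a homogeneous material}
\begin{proposition}\label{PropMat}
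For homogeneous isotropic yarns, $c_{1122}\ne0$ for all but finitely many Poisson ratios in $(-1,1/2)$. There is a homogeneous anisotropic material for which the textile is orthotropic and $c_{1122}=0$.
\end{proposition}
\begin{proof}
Let $T=\diag(1,-1)$. Then $4c_{1122}=W^b(\GI_2)-W^b(T)$. Up to a positive factor, an isotropic form with Poisson ratio $\nu$ is
$$Q(S)=|\dev S|^2+\beta(\tr S)^2,\qquad\beta=\frac{1+\nu}{3(1-2\nu)}\in(0,\infty),$$
where $\dev S$ is the trace-free part of $S$.

{\it Step 1. For small $\beta$, $c_{1122}<0$.}
The corrector $-\frac12y_3^2\Ge_3$ shows that $W^b(\GI_2)\le C\beta$. We claim that $W^b(T)$ is bounded below by a positive constant independent of $\beta$. Otherwise there are $U_n=p_T+\wh u_n$, $\wh u_n\in\Hc_0$, with $\dev e(U_n)\to0$ in $L^2(\Yc^*)$. On a Lipschitz domain of $\R^3$ one has $\|U\|_{H^1}\le C(\|U\|_{L^2}+\|\dev e(U)\|_{L^2})$, and on a connected open set the kernel of $\dev e$ consists of the fields
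$$k(y)=b+\lambda y+a\wedge y+2(c\cdot y)y-|y|^2c,$$
see \cite{Da}. We apply the inequality on the six pieces. By compactness and connectedness of the glued cell, there are such fields $k_n$ with $\|U_n-k_n\|_{H^1(\Yc^*)}\to0$. On $F_\alpha$, the component $\alpha$ of the increment over the period $2\Ge_\alpha$ is $-2T_{\alpha\alpha}y_3$ for $U_n$, and $4c_n\cdot y+\hbox{const}$ for $k_n$. So $4c_n\cdot\Ge_3$ tends both to $-2$ and to $2$, which is absurd.

{\it Step 2. Analyticity.}
Put $\eta=1/\beta$ and $S=-y_3B+e_y(\wh u)$. The cell problem amounts to finding $(\wh u,\pi)\in(\Hc_0/\R^3)\times L^2(\Yc^*)$ with
$$\int_{\Yc^*}\big(\dev S:e_y(\wh w)+\pi\dv\wh w\big)\,dy=0\quad\hbox{for all }\wh w\in\Hc_0,\qquad\tr S=\eta\pi .$$
The operator of this system is affine in $\eta$, and is invertible for $\eta>0$ by Korn's inequality. It is also invertible for $\eta=0$, because $\dv:\Hc_0\to L^2(\Yc^*)$ is onto. To see the last point, extend the datum by zero, solve the periodic Poisson problem with Dirichlet conditions in a slab containing $\Pc$, and take the gradient. Therefore $W^b(B)=\frac14\int_{\Yc^*}(|\dev S|^2+\eta\pi^2)$ is real-analytic in $\eta$ on a neighborhood of $[0,\infty)$. By Step 1, $c_{1122}<0$ for large $\eta$. So it has finitely many zeros.

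{\it Step 3. A material with $c_{1122}=0$.}
Consider
$$Q_t(S)=|S|^2+t\big((S_{11}+S_{22})^2+S_{12}^2+S_{13}^2+S_{23}^2+S_{33}^2\big),\qquad t>0 .$$
The corrector $0$ shows that $W^b(T)$ is bounded as $t\to\infty$. Suppose that $W^b(\GI_2)$ is bounded too. By Korn's inequality we get in the limit a field $U=p_{\GI_2}+\wh u$, $\wh u\in\Hc_0$, with $e_{11}+e_{22}=e_{12}=e_{i3}=0$ in the connected open set $\Pc\cup\Sigma$. Since $\partial_{\alpha\beta}U_3=\partial_\alpha e_{\beta3}+\partial_\beta e_{\alpha3}-\partial_3e_{\alpha\beta}$, we find
$$\partial_3U_3=\partial_{12}U_3=\partial_{11}U_3+\partial_{22}U_3=0 .$$
So $U_3$ is a quadratic polynomial with trace-free Hessian. This is impossible, as $U_3-\frac12|y'|^2$ is periodic. Hence $c_{1122}>0$ for some $t$. Join this $Q_t$ by a segment to an isotropic form with small $\beta$. All forms on the segment are positive definite and invariant under the coordinate reflections, and $c_{1122}$ varies continuously along it. So it vanishes at some point.
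\end{proof}

\begin{corollary}
For a glued orthotropic textile, \eqref{main} holds for every $f\in L^2(\o)^3$ if and only if $c_{1122}\neq0$. For homogeneous isotropic yarns with Poisson ratio outside a finite set, and $g_\e/\e^3\to g<\infty$, it holds for every $f$, and $m_\e=O(\e^5)$ if and only if $\mu(f')<1$.
\end{corollary}

\begin{remark}\rm
We do not decide \eqref{main} at the critical loads when the textile is not orthotropic, or when $c_{1122}=0$ and $g>0$. We also do not know whether the finite set of exceptional Poisson ratios is empty.
\end{remark}

\end{document}
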